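\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[margin=0.95in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.1em,itemsep=0.25em,topsep=0.4em,label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
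\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aone}{\mathbb A^1}

\title[Rationality for surfaces and fibrations over surfaces]
{Exceptional line bundles and rationality\\ for surfaces and fibrations over surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth projective surface is rational as soon as an exceptional collection of line bundles generates one skyscraper sheaf. Two blocks of arbitrary objects may be added to the collection. The line-bundle statement extends to varieties of any dimension fibered over a surface, under a condition on the restrictions to one fiber. Both results hold in every characteristic.
\end{abstract}
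\maketitle

\section{Introduction}\label{sec:introduction}

Orlov conjectured that a smooth projective variety with a full exceptional collection is rational. This fails from dimension four on \cite[Corollary~1.7]{LZZ26}, and the following replacement has been proposed. For surfaces the two conjectures agree.

\begin{conjecture}[{\cite[Conjecture~1.10]{LZZ26}}]\label{conj:rc}
If a smooth projective complex variety $X$ has a full exceptional collection, then $X$ is rationally connected.
\end{conjecture}

Lin and Zhang proved this for full collections of line bundles on surfaces \cite[Theorems~1.2 and~A.1]{LZ26a}. We extend their theorem in two directions. First, fullness can be replaced by a condition at a single point. We work over an algebraically closed field $k$ of arbitrary characteristic. A \emph{block} of an exceptional collection is a possibly empty set of consecutive, mutually orthogonal members.

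\begin{theorem}\label{thm:surface}
Let $\cE$ be an exceptional collection on a smooth connected projective surface $X$. Suppose that, outside two blocks, every member of $\cE$ is a line bundle or is supported on a proper closed subset. If $\langle\cE\rangle$ contains $\cO_x$ for some closed point $x$, then $X$ is rational.
\end{theorem}

Such a collection need not have maximal length: the pullback of $(\cO,\cO(1),\cO(2))$ to any blowup of $\PP^2$ is an example. Equivalently, the theorem says that on a nonrational surface the orthogonal of such a collection is supported at every point.

Second, the dimension can be arbitrary. A \emph{fibration over a surface} on a smooth connected projective variety $X$ is a smooth proper morphism $f\colon X^\circ\to S$ with connected fibers, from a nonempty open subset $X^\circ\subseteq X$ onto a smooth surface. Nothing is assumed about $X\setminus X^\circ$. A \emph{helix of period $m\ge1$} on a fiber $F$ is a sequence of line bundles $(\cN_j)_{j\in\mathbb Z}$ such that $\cN_{j+m}\simeq\cN_j\otimes\omega_F^{-1}$ and any $m$ consecutive terms form an exceptional collection, not necessarily full.

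\begin{theorem}\label{thm:main}
Let $f\colon X^\circ\to S$ be a fibration over a surface on $X$, let $F$ be a closed fiber, and let $(\cN_j)$ be a helix of period $m$ on $F$. Let $(\cL_1,\ldots,\cL_\gamma)$ be an exceptional collection of line bundles on $X$ that is full or, more generally, generates $\cO_x$ for every closed point $x\in F$. Suppose that
\begin{equation}\label{eq:window}
 \cL_i|_F\simeq\cN_{a_i},\qquad a_1\le a_2\le\cdots\le a_\gamma<a_1+2m.
\end{equation}
Then $S$ is rational.
\end{theorem}

If $X$ is a surface and $f$ is the identity, \eqref{eq:window} always holds with $m=1$ and $a_i=0$. Thus Theorem~\ref{thm:main} contains the theorem of Lin and Zhang. When the fiber is a projective space, it gives rationality of the total space.

\begin{corollary}\label{cor:projective}
Let $X$ carry a fibration over a surface with a fiber $F\simeq\PP^{m-1}$, $m\ge2$. Suppose that $X$ has a full exceptional collection of line bundles whose degrees on $F$ are nondecreasing and differ by less than $2m$. Then $X$ is rational. For a strong collection, the assumption that the degrees are nondecreasing can be omitted.
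\end{corollary}

\begin{corollary}\label{cor:threefold}
Let $X$ be a smooth projective uniruled complex threefold, and let $\Gamma$ be a general member of a covering family of rational curves. If $X$ has a full strong exceptional collection of line bundles whose degrees on $\Gamma$ differ by at most three, then $X$ is rationally connected.
\end{corollary}

For surfaces, rationality was first obtained from full strong collections of line bundles \cite[Theorem~4.4]{BS17}. After \cite{LZ26a}, it was proved over $\mathbb C$ for full collections with one arbitrary member, and for full collections of at most three blocks \cite[Theorem~1.3]{LZ26b}. Theorem~\ref{thm:surface} contains the first of these two cases, though not the second. In dimension three, a full collection of line bundles is known to imply rationality for products $S\times\PP^1$ \cite[Theorem~1.4]{LZ26b} and in Picard number at most two \cite[Proposition~B.5]{LZZ26}. Those results need no condition such as \eqref{eq:window}. On the other hand, Corollary~\ref{cor:projective} allows any dimension, any Picard number, and arbitrary degenerate fibers. Conjecture~\ref{conj:rc} is also known for cyclic strong collections \cite[Theorem~B.1]{LZZ26}.

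The proof in \cite{LZ26a} descends the collection to a minimal model and applies Kuznetsov's height \cite{Kuz15}. Both steps use fullness, and the descent uses the birational geometry of surfaces. Our argument instead constructs rational curves on $S$ directly from the collection.

We do not prove Conjecture~\ref{conj:rc}, even for line bundles on uniruled threefolds, because we have not been able to remove \eqref{eq:window}. Subsection~\ref{subsec:limit} explains where it is needed.

\subsection{Outline of the proof}

Suppose first that $X$ is a surface. A tangent vector at $x$ is an element of $\Ext^1(\cO_x,\cO_x)$, so it acts on $\Ext^*(G,\cO_x)$ for every object $G$. We call a collection \emph{inert} at $x$ if this action is zero for all $G$ in its span. The empty collection is inert, and a collection generating $\cO_x$ is not. When the line bundles are added one at a time, some line bundle $\cL$ therefore destroys inertness.

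We then decompose $C=\cL\otimes\cI_x$ with respect to the enlarged collection and its orthogonal:
\[
 B_C\longrightarrow C\longrightarrow A_C\longrightarrow B_C[1].
\]
Local duality supplies a nonzero tangent vector along which $A_C$ is constant to first order. The object $B_C$ is constant along it as well, because $\RHom(\cL,C)=0$ and the previous collection is inert. Hence the motion of $x$ comes entirely from a change of the gluing class in $\Hom(A_C,B_C[1])$ (Proposition~\ref{prop:class}). Moving this class along a line moves the singular point of $C$ along a rational curve (Proposition~\ref{prop:curve}). At the generic point, this proves rationality.

The construction also works on a fibration, for line bundles with a common restriction to the fibers. If $S$ is not rational, each such group of members is inert. Under \eqref{eq:window}, only two groups contribute to the decomposition of a suitable line bundle on a fiber. Their inertness forces all products of two tangent vectors to vanish, which is false on a surface (Proposition~\ref{prop:criterion}).

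Projections of skyscraper sheaves were used to study semiorthogonal decompositions by Kawatani and Okawa \cite{KO15} and by Pirozhkov \cite{Pir23}. Their first-order deformations, for collections of line bundles, are considered in \cite[Theorem~1.2]{LZ26b}. The comparison of self-extensions of an object with those of its two components is in the spirit of Mukai's lemma \cite{Muk87}.

\subsection{Organization of the article}

Section~\ref{sec:preliminaries} treats projections, local duality, and inertness. Subsections~\ref{subsec:class}--\ref{subsec:generic} construct the rational curves. Subsection~\ref{subsec:criterion} deduces a rationality criterion, from which the results above follow in Subsection~\ref{subsec:proofs}.

\section{Exceptional collections and tangent vectors}\label{sec:preliminaries}

Since we shall work at the generic point of $S$, in this section and in Subsections~\ref{subsec:class}--\ref{subsec:curve} the ground field is an arbitrary field $K$. Let $X$ be smooth, projective, and geometrically connected over $K$, and let $f\colon X^\circ\to S$ be a fibration over a surface. Assume that
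\begin{equation}\label{eq:standing}
 S\text{ is affine},\qquad Rf_*\cO_{X^\circ}\simeq\cO_S .
\end{equation}
Fix $s\in S(K)$ and put $F=f^{-1}(s)$. Pullbacks, tensor products, and duals of complexes are derived. Shifts of morphisms are suppressed in compositions.

\subsection{Projections}

An exceptional collection $\cE=(E_1,\ldots,E_\gamma)$ satisfies $\RHom(E_i,E_i)=K$ and $\RHom(E_j,E_i)=0$ for $j>i$. Its span $\langle\cE\rangle$ is admissible. Every $Y\in\Db(X)$ has a functorial \emph{projection triangle}
\begin{equation}\label{eq:projection}
 B_Y\xrightarrow{\ \beta_Y\ }Y\xrightarrow{\ \alpha_Y\ }A_Y\longrightarrow B_Y[1],
 \qquad B_Y\in\langle\cE\rangle,\quad A_Y\in\langle\cE\rangle^\perp .
\end{equation}
Every morphism from an object of $\langle\cE\rangle$ to $Y$ factors uniquely through $\beta_Y$. We say that $\cE$ is \emph{full over $X^\circ$} if every object of $\langle\cE\rangle^\perp$ vanishes on $X^\circ$.

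\begin{lemma}\label{lem:full}
\leavevmode
\begin{enumerate}
\item If $\cO_x\in\langle\cE\rangle$ for all closed points $x\in F$, then $\cE$ is full over $X^\circ$ after $S$ is replaced by a neighborhood of $s$.
\item Fullness over $X^\circ$ is preserved by extensions of the ground field.
\item If $\cE$ is full over $X^\circ$, every object of $\Db(X)$ with support contained in $X^\circ$ belongs to $\langle\cE\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a very ample $\cO_X(1)$, the bundle $P=\bigoplus_{i=0}^{\dim X}\cO_X(i)$ generates $\Db(X)$ as a thick subcategory, over $K$ and over every extension of $K$ \cite[Theorem~4]{Orl09}. Hence $A_P$ generates $\langle\cE\rangle^\perp$, and fullness over $X^\circ$ means $A_P|_{X^\circ}=0$. The triangle \eqref{eq:projection} commutes with field extension, which proves (ii).

In (i), we have $\RHom(\cO_x,A_P)=0$ for $x\in F$. Thus $\Supp A_P$ misses $F$, and the assertion follows from properness of $f$. If $\Supp Y\subseteq X^\circ$ as in (iii), then $Y$ and $A_Y$ have disjoint supports. So $\Hom(A_Y,A_Y)=\Hom(Y,A_Y)=0$ and $A_Y=0$.
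\end{proof}

\subsection{Local duality}

Put $T=\Ext^1_S(\cO_s,\cO_s)$, the tangent space at $s$. The Koszul resolution gives an isomorphism of graded algebras
\begin{equation}\label{eq:exterior}
 \Ext^*_S(\cO_s,\cO_s)\simeq\textstyle\bigwedge^*T,\qquad\dim T=2 .
\end{equation}
For $G\in\Db(S)$ and $j\in\mathbb Z$, composition is a perfect pairing
\begin{equation}\label{eq:duality}
 \Hom(G,\cO_s[j])\times\Hom(\cO_s,G[2-j])\longrightarrow\Ext^2(\cO_s,\cO_s)\simeq K .
\end{equation}
Indeed, this holds for $G=\cO_S$ by the Koszul resolution, and the objects for which it holds for all $j$ form a thick subcategory.

\begin{lemma}\label{lem:inert}
For $G\in\Db(S)$ the following conditions are equivalent:
\begin{enumerate}
\item $v\varphi=0$ for all $v\in T$ and all homogeneous $\varphi\in\Ext^*(G,\cO_s)$;
\item $\psi v=0$ for all $v\in T$ and all homogeneous $\psi\in\Ext^*(\cO_s,G)$.
\end{enumerate}
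They hold for $G$ if and only if they hold for $G^\vee$, and they hold for direct sums of shifts of $\cO_S$.
\end{lemma}

\begin{proof}
By \eqref{eq:exterior}, $(v\varphi)\psi=\pm\varphi(\psi v)$. The equivalence now follows from \eqref{eq:duality}. Dualization takes $\cO_s$ to $\cO_s[-2]$, so it turns (i) for $G$ into (ii) for $G^\vee$. Finally, $\Ext^*(\cO_S,\cO_s)$ is concentrated in one degree.
\end{proof}

We call $G$ \emph{inert at $s$} if it satisfies these conditions.

\subsection{Levels}

For a line bundle $\cM$ on $X^\circ$, the functor $\cM\otimes f^*(-)\colon\Db(S)\to\Db(X^\circ)$ is fully faithful by \eqref{eq:standing}. Put $\cM_s=\cM\otimes f^*\cO_s=\cM|_F$, regarded as a sheaf on $X$. Morphisms in $\Db(X)$ to or from $\cM_s$ can be computed on any open neighborhood of $F$. In particular,
\begin{equation}\label{eq:fiber-ext}
 \Ext_X^*(\cM_s,\cM_s)\simeq\textstyle\bigwedge^*T,
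\end{equation}
and we view each $v\in T$ as a morphism $\cM_s\to\cM_s[1]$.

\begin{definition}\label{def:level}
Let $\cN$ be a line bundle on $X^\circ$. An exceptional collection $\cV$ on $X$ is a \emph{level of type $\cN$} if each member restricts on $X^\circ$ to a finite, possibly zero, direct sum of shifts of $\cN$. A level is \emph{tame} if, outside one block, each member is a line bundle on $X$ or vanishes on $X^\circ$.
\end{definition}

For such a level and $G\in\langle\cV\rangle$, full faithfulness gives
\[
 G|_{X^\circ}\simeq\cN\otimes f^*\overline G,\qquad \overline G=Rf_*(\cN^{-1}\otimes G|_{X^\circ}).
\]
We call $\cV$ \emph{inert at $s$} if $\overline G$ is inert at $s$ for every $G\in\langle\cV\rangle$.

\begin{lemma}\label{lem:action}
Let $\cV$ be a level of type $\cN$ that is inert at $s$. Let $\cM$ be a line bundle on $X^\circ$ such that $Rf_*(\cN^{-1}\otimes\cM)$ and $Rf_*(\cM^{-1}\otimes\cN)$ are direct sums of shifts of $\cO_S$. Then, for every $G\in\langle\cV\rangle$, the space $T$ acts by zero on $\Ext^*(G,\cM_s)$ and on $\Ext^*(\cM_s,G)$.
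\end{lemma}

\begin{proof}
Adjunction and the projection formula give
\begin{align*}
 \Ext^*_X(G,\cM_s)&\simeq\Ext^*_S\bigl(\overline G,\cO_s\otimes Rf_*(\cN^{-1}\otimes\cM)\bigr),\\
 \Ext^*_X(\cM_s,G)&\simeq\Ext^*_S\bigl(\cO_s,\overline G\otimes Rf_*(\cM^{-1}\otimes\cN)\bigr).
\end{align*}
These isomorphisms are functorial in the argument $\cO_s$, so they respect the action of $T$. Apply Lemma~\ref{lem:inert}.
\end{proof}

\section{Rationality of the base}\label{sec:rationality}

We first show that adding a line bundle to an inert level either preserves inertness or produces a rational curve. In Subsections~\ref{subsec:class}--\ref{subsec:curve} we assume:
\begin{equation}\label{eq:jump}
\begin{gathered}
 \cL\text{ is a line bundle on }X,\quad \cV^+=(\cL,\cV)\text{ is a level of type }\cL|_{X^\circ},\\
 \cV\text{ is inert at }s,\quad\cV^+\text{ is not inert at }s .
\end{gathered}
\end{equation}
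In these two subsections, projection triangles are taken with respect to $\cV^+$.

\subsection{A deformation that changes only the gluing class}\label{subsec:class}

Put $Y=\cL_s$ and $C=\cL\otimes\cI_F$, so that there is a triangle
\begin{equation}\label{eq:ideal}
 C\longrightarrow\cL\longrightarrow Y\xrightarrow{\ \delta\ }C[1].
\end{equation}
Both $\RHom(\cL,\cL)$ and $\RHom(\cL,Y)=R\Gamma(F,\cO_F)$ equal $K$, and restriction identifies them. Hence
\begin{equation}\label{eq:orthogonal}
 \RHom(\cL,C)=0 .
\end{equation}

\begin{proposition}\label{prop:class}
Under \eqref{eq:jump}, there is a morphism $e\colon A_C\to B_C[1]$ such that the class
\[
 \theta=\beta_C\,e\,\alpha_C\in\Ext^1_X(C,C)
\]
has nonzero restriction to every open neighborhood of $F$.
\end{proposition}

\begin{proof}
We begin by choosing a tangent vector. Since $\cV^+$ is not inert, there are $G\in\langle\cV^+\rangle$, $\varphi\colon G\to Y$, and $w\in T$ with $w\varphi\ne0$. The morphism $\varphi$ factors through $\beta_Y$, so $w\beta_Y\ne0$. Applying \eqref{eq:duality} to $\overline{B_Y}$, we find $u_0\colon Y\to B_Y[1]$ with $w\beta_Yu_0\ne0$. Put $v=\beta_Yu_0\in\Ext^1(Y,Y)=T$. Then
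\begin{equation}\label{eq:v}
 v\ne0,\qquad\alpha_Yv=0 .
\end{equation}

By \eqref{eq:ideal} and \eqref{eq:orthogonal}, composition with $\delta$ is an isomorphism $\Ext^1(C,C)\to\Hom(Y,C[2])$. Define $\theta\in\Ext^1(C,C)$ by
\begin{equation}\label{eq:theta}
 \theta\delta=\delta v .
\end{equation}
Since $\Hom(Y,\cL[1])=\Ext^1_S(\cO_s,\cO_S)=0$, we have $\delta v\ne0$. The group $\Hom(Y,C[2])$ is unchanged by restriction to a neighborhood of $F$. Thus $\theta$ is nonzero on every such neighborhood. It remains to factor $\theta$, and for this we prove
\begin{equation}\label{eq:two-vanishings}
 \alpha_C\theta=0,\qquad\theta\beta_C=0 .
\end{equation}

The morphism $\alpha_C\delta\colon Y\to A_C[1]$ has its target in $\langle\cV^+\rangle^\perp$, so it factors through $\alpha_Y$. By \eqref{eq:v} and \eqref{eq:theta},
\[
 \alpha_C\theta\delta=\alpha_C\delta v=0 .
\]
Therefore $\alpha_C\theta$ factors through $C\to\cL$. It is zero because $\Hom(\cL,A_C[1])=0$.

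For the second equality, decompose $B_C$ in $\langle\cL,\cV\rangle$:
\[
 B_1\longrightarrow B_C\longrightarrow B_2,\qquad B_1\in\langle\cV\rangle,\quad B_2\in\langle\cL\rangle .
\]
Let $g\colon B_1\to C$ be the restriction of $\beta_C$. As $\Hom(B_1,\cL)=0$, we can write $g=\delta h$ with $h\colon B_1\to Y[-1]$. Inertness of $\cV$ gives $vh=0$, whence
\[
 \theta g=\theta\delta h=\delta vh=0 .
\]
So $\theta\beta_C$ factors through a morphism $B_2\to C[1]$, which is zero by \eqref{eq:orthogonal}. This proves \eqref{eq:two-vanishings}.

By the first equality, $\theta=\beta_Cu$ for some $u\colon C\to B_C[1]$. By the second, $\beta_C(u\beta_C)=0$. The source of $u\beta_C$ lies in $\langle\cV^+\rangle$, so uniqueness of factorization through $\beta_C$ gives $u\beta_C=0$. Hence $u=e\alpha_C$ for some $e\colon A_C\to B_C[1]$.
\end{proof}

\subsection{The rational curve}\label{subsec:curve}

The class $\theta$ is tangent to a family over the affine line. We show that the singular locus of $C$ persists in this family as a single fiber of $f$.

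\begin{proposition}\label{prop:curve}
Under \eqref{eq:jump}, there are an open neighborhood $U$ of $0$ in $\Aone_K$ and a $K$-morphism $\rho\colon U\to S$ with $\rho(0)=s$ and $d\rho_0\ne0$.
\end{proposition}

\begin{proof}
Represent $A_C$ and $B_C$ by bounded below complexes $A$ and $B$ of injective quasicoherent sheaves. The projection triangle presents $C$ as $B\oplus A$ with an upper triangular differential. Its off-diagonal entry is a chain map $e_0\colon A\to B[1]$. Represent the morphism $e$ of Proposition~\ref{prop:class} by a chain map, and define a complex on $\Aone\times X$ by
\[
 \cC=(B\oplus A)\otimes_KK[t],\qquad
 d_{\cC}=\begin{pmatrix}d_B&e_0+te\\0&d_A\end{pmatrix}.
\]
It is an extension of two perfect complexes and is therefore perfect. Its fiber at $t=0$ is $C$. The connecting morphism of
\[
 0\longrightarrow\cC/t\cC\xrightarrow{\ t\ }\cC/t^2\cC\longrightarrow\cC/t\cC\longrightarrow0
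\]
is, up to sign, the coefficient of $t$ in $d_{\cC}$. So the first-order deformation class is $\pm\theta$.

Write $f$ also for $\Aone\times X^\circ\to\Aone\times S$, and put $\cG=Rf_*(\cL^{-1}\otimes\cC)$. This complex is perfect, and its restriction to $\{0\}\times S$ is $\cI_s$ by base change. The counit
\begin{equation}\label{eq:counit}
 \cL\otimes f^*\cG\longrightarrow\cC|_{\Aone\times X^\circ}
\end{equation}
is an isomorphism at $t=0$, so the support of its cone misses $\{0\}\times X^\circ$. Since $f$ is proper, \eqref{eq:counit} is an isomorphism over an open neighborhood $\Omega$ of $(0,s)$.

A minimal free model of $\cG$ at $(0,s)$ reduces modulo $t$ to the minimal resolution of $\cI_s$. After shrinking $\Omega$, we therefore have
\begin{equation}\label{eq:koszul}
 \cG|_\Omega\simeq\bigl[\cO_\Omega\xrightarrow{\ (g_1,g_2)\ }\cO_\Omega^{\oplus2}\bigr]
\end{equation}
in degrees $-1$ and $0$, where $g_1,g_2$ restrict at $t=0$ to regular parameters at $s$. Let $\Sigma=\{g_1=g_2=0\}\subset\Omega$. Shrinking again, we may assume that $\Sigma\to\Aone$ is \'etale and that its fiber over $0$ is the point $(0,s)$. Then \eqref{eq:koszul} is the Koszul resolution of $\cI_\Sigma$.

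Let $Z\subset\Aone\times X$ be the closed set of points near which $\cC$ is not isomorphic to a line bundle in degree zero. Since $C$ is invertible outside $F$, Nakayama's lemma and \eqref{eq:koszul} give
\[
 Z\cap(\{0\}\times X)=\{0\}\times F,\qquad Z\cap f^{-1}(\Omega)=f^{-1}(\Sigma).
\]
The closed set $Z\setminus f^{-1}(\Omega)$ misses $\{0\}\times X$. As $X$ is proper, the complement $U$ of its image in $\Aone$ is an open neighborhood of $0$. Now $Z_U=f^{-1}(\Sigma_U)$ is proper over $U$ and surjects onto $\Sigma_U$. Thus $\Sigma_U\to U$ is proper and \'etale, of degree one. It follows that $\Sigma_U$ is the graph of a morphism $\rho\colon U\to S$ with $\rho(0)=s$.

Suppose that $d\rho_0=0$. Then $\cI_\Sigma$ reduces modulo $t^2$ to the trivial deformation of $\cI_s$ on a neighborhood of $s$. By \eqref{eq:counit}, $\theta$ vanishes on a neighborhood of $F$. This contradicts Proposition~\ref{prop:class}.
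\end{proof}

\subsection{Passage to the generic point}\label{subsec:generic}

From now on $X$ and $f$ are defined over the algebraically closed field $k$, and \eqref{eq:standing} is still assumed. Put $K=k(S)$, and let $\eta\in S_K(K)$ be the point defined by the generic point of $S$. A level on $X$ is \emph{generically inert} if its base change to $X_K$ is inert at $\eta$.

\begin{proposition}\label{prop:generic}
If $S$ is not rational, every tame level on $X$ is generically inert.
\end{proposition}

\begin{proof}
Suppose that a tame level is not generically inert. Build it from its distinguished block by adding one member at a time, on the left or on the right. Every object generated by a block is a direct sum of shifts of its members. Hence the block is generically inert by Lemma~\ref{lem:inert}.

Consider the first step at which generic inertness is lost. Dualizing all members reverses their order and, by Lemma~\ref{lem:inert}, preserves inertness. We may thus assume that this step passes from $\cV$ to $(E,\cV)$. If $E$ vanished on $X^\circ$, every object of $\langle E,\cV\rangle$ would agree on $X^\circ$ with its component in $\langle\cV\rangle$, also after base change, and inertness would persist. So $E$ is a line bundle. In particular $H^1(X,\cO_X)=0$, and \eqref{eq:jump} holds over $K$ at $\eta$.

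Spread out the morphism of Proposition~\ref{prop:curve}. We obtain a rational map
\[
 r\colon\Aone\times S\dashrightarrow S
\]
which, for general $z\in S(k)$, is defined at $(0,z)$ and satisfies $r(0,z)=z$ and $\partial_tr(0,z)\ne0$. Fix such a point, and choose a smooth locally closed curve $D\subset S$ through $z$ that is transverse to $\partial_tr(0,z)$. The restriction $\Aone\times D\dashrightarrow S$ is \'etale at $(0,z)$. Thus $S$ is separably uniruled.

All plurigenera of a smooth projective model of $S$ therefore vanish \cite[Corollary~IV.1.11]{Kol96}. By the classification of surfaces, $S$ is birational to $\PP^1\times\Gamma$ for a smooth projective curve $\Gamma$; see \cite[Theorem~4.4]{Lie13} for positive characteristic. Since $H^1(X,\cO_X)=0$, the Albanese variety of $X$ is trivial, so every rational map from $X$ to the Jacobian of $\Gamma$ is constant. But $X$ dominates $\Gamma$. Hence $\Gamma\simeq\PP^1$ and $S$ is rational.
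\end{proof}

\subsection{A criterion with two levels}\label{subsec:criterion}

In the next statement the members outside the two levels are arbitrary exceptional objects, and either level may be empty.

\begin{proposition}\label{prop:criterion}
Assume \eqref{eq:standing}. Let $\cE=(\cE',\cE'')$ be an exceptional collection that is full over $X^\circ$, and let $\cM$ be a line bundle on $X^\circ$. Suppose that there are tame levels $\cV'\subseteq\cE'$ and $\cV''\subseteq\cE''$, each consisting of consecutive members, such that
\begin{equation}\label{eq:invisible}
 Rf_*(\cM^{-1}\otimes E)=0\quad(E\in\cE'\setminus\cV'),\qquad
 Rf_*(E^\vee\otimes\cM)=0\quad(E\in\cE''\setminus\cV'').
\end{equation}
Then $S$ is rational.
\end{proposition}

\begin{proof}
Suppose not. The hypotheses persist when $S$ is replaced by a nonempty affine open subset. We may therefore assume that the direct images in Lemma~\ref{lem:action}, for both levels, are direct sums of shifts of $\cO_S$. Extend scalars to $K$ and put $Y=\cM_\eta$. Both levels are inert at $\eta$ by Proposition~\ref{prop:generic}. By Lemma~\ref{lem:full}, $Y\in\langle\cE\rangle$, so there is a triangle
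\[
 B\xrightarrow{\ \beta\ }Y\xrightarrow{\ \alpha\ }A\longrightarrow B[1],
 \qquad B\in\langle\cE''\rangle,\quad A\in\langle\cE'\rangle .
\]

Adjunction and \eqref{eq:invisible} give $\RHom(Y,E)=0$ for $E\in\cE'\setminus\cV'$, and $\RHom(E,Y)=0$ for $E\in\cE''\setminus\cV''$. Let $A'$ be the component of $A$ in $\langle\cV'\rangle$, and let $B''$ be the component of $B$ in $\langle\cV''\rangle$. The semiorthogonal filtrations of $A$ and $B$ induce isomorphisms
\[
 \Ext^*(Y,A)\simeq\Ext^*(Y,A'),\qquad\Ext^*(B,Y)\simeq\Ext^*(B'',Y)
\]
of modules over $\Ext^*(Y,Y)$. By Lemma~\ref{lem:action}, $T$ acts by zero on both. In particular,
\[
 \alpha v=0,\qquad w\beta=0\qquad(v,w\in T).
\]
The first equality gives $v=\beta u$ for some $u\colon Y\to B[1]$, and the second then gives $wv=0$. This holds for all $v,w\in T$, contrary to \eqref{eq:fiber-ext}.
\end{proof}

\subsection{Proofs of the rationality theorems}\label{subsec:proofs}

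\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Let $X^\circ=S$ be an affine neighborhood of $x$, and let $f$ be the identity. By Lemma~\ref{lem:full}(i), we may assume that $\cE$ is full over $X^\circ$. Pass to a smaller nonempty affine open subset, not necessarily containing $x$, on which all cohomology sheaves of all members are free. There each member is a direct sum of shifts of the structure sheaf, and the members with proper support vanish. Cut $\cE$ into $(\cE',\cE'')$ with one of the two blocks on each side. Both parts are tame levels of type $\cO$. Proposition~\ref{prop:criterion} applies with $\cV'=\cE'$, $\cV''=\cE''$, and $\cM=\cO$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Exceptionality of $\cN_0$ gives $R\Gamma(F,\cO_F)=k$. By base change and Lemma~\ref{lem:full}(i), we may shrink $S$ around $f(F)$ so that \eqref{eq:standing} holds and the collection is full over $X^\circ$.

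Reindex the helix so that $a_1=0$. Let $\cE'$ consist of the members with $a_i\le m-1$, and let $\cE''$ consist of the others. Let $\cV'$ and $\cV''$ consist of the members with $a_i=m-1$ and $a_i=2m-1$, respectively. By \eqref{eq:window}, all four are sets of consecutive members. Put $\cN=\cN_{m-1}$. Since $(\cN_0,\ldots,\cN_{m-1})$ and $(\cN_{m-1},\ldots,\cN_{2m-2})$ are exceptional,
\begin{equation}\label{eq:helix}
 \RHom_F(\cN,\cL_i|_F)=0\quad(\cL_i\in\cE'\setminus\cV'),\qquad
 \RHom_F(\cL_i|_F,\cN)=0\quad(\cL_i\in\cE''\setminus\cV'').
\end{equation}

We claim that $\cN$ extends to a line bundle $\cM$ on $X$. The normal bundle of $\iota\colon F\hookrightarrow X$ is trivial, so $\omega_X|_F\simeq\omega_F$. We can therefore take $\cM=\cL_i$ if $\cL_i\in\cV'$, or $\cM=\cL_i\otimes\omega_X$ if $\cL_i\in\cV''$. Suppose that both $\cV'$ and $\cV''$ are empty, and put $Y=\iota_*\cN$. Since $\iota^!\cL_i\simeq\cL_i|_F[-2]$, formula \eqref{eq:helix} gives
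\[
 \RHom(Y,\langle\cE'\rangle)=0,\qquad\RHom(\langle\cE''\rangle,Y)=0 .
\]
By Lemma~\ref{lem:full}(iii), $Y\in\langle\cE',\cE''\rangle$. The second vanishing puts $Y$ in $\langle\cE'\rangle$, and the first then gives $Y=0$. This contradiction proves the claim.

If two line bundles $\cL,\cL'$ on $X$ are isomorphic on $F$, then $Rf_*(\cL^{-1}\otimes\cL')$ is a line bundle near $f(F)$. A local generator gives a map $\cL\to\cL'$ that is invertible along $F$, hence over a neighborhood of $f(F)$. After shrinking $S$, the collections $\cV'$ and $\cV''$ are thus tame levels. After shrinking once more, \eqref{eq:helix} and base change give \eqref{eq:invisible}. Proposition~\ref{prop:criterion} shows that $S$ is rational.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:projective}]
The line bundles $\cO(j)$ form a helix of period $m$ on $\PP^{m-1}$, so $S$ is rational by Theorem~\ref{thm:main}. For the line bundle $\cM$ in the proof of that theorem, $\cM\otimes\cL_1^{-1}$ has degree $m-1$ on $F$. Hence
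\[
 \cH=\omega_X^{-1}\otimes\cM^{-1}\otimes\cL_1
\]
restricts to $\cO(1)$. Near $f(F)$ the sheaf $f_*\cH$ is free of rank $m$ and commutes with base change. After shrinking $S$, it defines a morphism $X^\circ\to S\times\PP^{m-1}$ of smooth proper $S$-schemes. This is an isomorphism on $F$, and therefore over a neighborhood of $f(F)$. So $X$ is rational.

Suppose that the collection is strong. An effective divisor has nonnegative degree on $F$, since a line in $F$ is free in $X$. Thus $\RHom(\cL_i,\cL_j)=0$ whenever $\cL_j$ has smaller degree than $\cL_i$. Sorting the members by degree, and keeping the original order within each degree, gives a full exceptional collection with nondecreasing degrees.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threefold}]
The maximal rationally connected fibration $X\dashrightarrow Z$ restricts to a smooth proper morphism between dense open subsets \cite[Section~IV.5]{Kol96}, and $Z$ is not uniruled \cite[Corollary~1.4]{GHS03}. We have $\dim Z\le2$ because $X$ is uniruled, and $\dim Z\ne1$ because $H^1(X,\cO_X)=0$. Suppose that $\dim Z=2$. The general fiber is then $\PP^1$. The curve $\Gamma$ is contracted, since $Z$ is not uniruled, so $\Gamma$ is a general fiber. Corollary~\ref{cor:projective} with $m=2$ makes $X$ rational, a contradiction. Hence $Z$ is a point.
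\end{proof}

\subsection{The restriction on the fiber degrees}\label{subsec:limit}

Condition \eqref{eq:window} ensures that only one level contributes on each side in Proposition~\ref{prop:criterion}. Two levels on the same side can detect the motion of a point without producing rational curves on the base. For example, let $S$ be any smooth projective surface with $H^1(\cO_S)=H^2(\cO_S)=0$, and let $\cH$ be very ample on $S$. The pair
\[
 \bigl(\cH^{-1}\boxtimes\cO_{\PP^1}(-1),\ \cO_{S\times\PP^1}\bigr)
\]
is exceptional, and the morphisms between its members embed $S\times\PP^1$ in a projective space. Removing \eqref{eq:window} would therefore require a further use of fullness.

\end{document}
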